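\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\newtheorem*{mainteo}{Theorem 1.1}
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]

\newcommand{\mP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Cat}{\operatorname{Cat}}
\renewcommand{\epsilon}{\varepsilon}

\title{\huge\textsc{Uniform Planar Maps Outside\\ the Brownian Universality Classes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A planar map with $n$ vertices is $k$-tight if it has $kn-1$ edges and no set of $s\ge1$ vertices spans more than $ks-1$ of them. For every $k\geq 2$, we show that a uniform $k$-tight map has diameter $n^{1/d+o(1)}$ and volume growth exponent $d$, where $d\in(3.55,3.64)$ is the dimension of $\sqrt2$-Liouville quantum gravity. This uniform family of undecorated maps therefore has neither the exponents of the Brownian tree nor those of the Brownian map. The proof combines a bijection of Bernardi \cite{Ber} with a strong coupling of random walk bridges.
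\end{abstract}

\section{Introduction}\label{intro}

Large maps drawn uniformly from the classical families display one of two geometries. In the first, distances are of order $n^{1/2}$ and the scaling limit is Aldous' continuum random tree \cite{Ald}. This is the case for dissections \cite{CHK}, outerplanar maps \cite{Car} and graphs from subcritical classes \cite{PSW}. In the second, distances are of order $n^{1/4}$ and the limit is the Brownian map \cite{LG,Mie}. This is the case for general maps \cite{BJM}, simple triangulations and quadrangulations \cite{AA} and cubic planar graphs \cite{AFL}. The dichotomy also shows in the number of rooted maps of size $n$, which carries a factor $n^{-3/2}$ in the first case and $n^{-5/2}$ in the second. Here we show that it fails for a family defined by a standard property of graphs.

Other geometries are usually obtained by giving up the uniform measure. One may favour large faces \cite{LGM}, or weight each map by the partition function of a statistical mechanics model. In the language of Liouville quantum gravity (LQG), uniform maps are associated with the parameter $\gamma=\sqrt{8/3}$, and such partition functions with the other values. The best understood example is the \emph{tree-weighted} map, sampled proportionally to its number of spanning trees, for which $\gamma=\sqrt2$. Its distances are governed by the dimension $d$ of $\sqrt2$-LQG \cite{GHS,DG,GP}, and a recent preprint \cite{OAI} establishes its convergence to the $\sqrt2$-LQG sphere. The value of $d$ is unknown, but by \cite{DG,GPb}
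\[3.55<d<3.64 .\]

Our maps are connected and may have loops and multiple edges. As usual, they are rooted at a corner. Given a set $X$ of vertices, we write $e(X)$ for the number of edges with both ends in $X$. A map with $n$ vertices is \emph{$k$-tight} if it has $kn-1$ edges and
\[e(X)\leq k|X|-1\qquad\text{for every non-empty set $X$ of vertices.}\]
Equivalently, it has $kn-1$ edges and is \emph{balanced}: no subgraph has a larger average degree than the whole map. The condition involves neither the root nor the embedding, and for $k=1$ it describes trees. In rigidity theory these graphs are called $(k,1)$-tight \cite{LS}, and the simple $(2,1)$-tight graphs characterise minimal rigidity on surfaces of revolution \cite{NOP}. We prove the following.

\begin{teo}\label{main}
Fix $k\geq2$, and let $\M_n$ be a uniform rooted $k$-tight planar map with $n$ vertices.
\begin{itemize}
\item[(i)] For all $\epsilon,A>0$,
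\[\mP\left(n^{1/d-\epsilon}\leq\diam(\M_n)\leq n^{1/d+\epsilon}\right)=1-O(n^{-A}).\]
\item[(ii)] Seen from a uniform vertex, the graph of $\M_n$ converges in distribution for the local topology to an infinite rooted graph $\M_\infty$. Almost surely, the ball of radius $r$ about the root of $\M_\infty$ has $r^{d+o(1)}$ vertices as $r\to\infty$.
\end{itemize}
\end{teo}

In particular $\M_n$ collapses to a point when rescaled by $n^{-1/2}$, and its diameter diverges when rescaled by $n^{-1/4}$. The enumeration is unusual too: we find a product formula with asymptotics $c_k\,\mu_k^n\,n^{-3}$ (Corollary \ref{count}). To our knowledge, this is the first classical property of graphs for which uniform planar maps are shown to have the distance exponents of LQG with $\gamma\neq\sqrt{8/3}$. We expect $\M_n$ to converge to the $\sqrt2$-LQG sphere in the Gromov--Hausdorff sense, but we do not prove this, as our estimates lose logarithmic factors.

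The starting point of the proof is that a tight map, although it carries no decoration, determines a canonical orientation. In Section \ref{bijection} we apply Bernardi's bijection \cite{Ber} to this orientation. It turns out that $\M_n$ is a uniform plane tree whose vertices are glued according to an \emph{independent} uniform non-crossing partition with blocks of size $k$. The tree-weighted map has the same description, with no restriction on the blocks. We may therefore build both maps on one tree and compare only the partitions. These are coded by bridges in Section \ref{bridges}, and in Section \ref{comparison} we show that close bridges give comparable distances. The idea of comparing maps through a strong coupling of their coding walks is due to Gwynne, Holden and Sun \cite{GHS}. Our version is cyclic and involves a single coordinate, so that it applies directly to finite maps (Section \ref{coupling}). Section \ref{infinite} deals with the infinite map. All we need to know about $d$ comes from two theorems of Ding and Gwynne \cite{DG} and Gwynne and Pfeffer \cite{GP}, which are recalled in Section \ref{conclusion}.

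\section{Tight maps and plane trees}\label{bijection}

Throughout, $k\geq2$ is fixed and $N=kn$. Constants may depend on $k$. We follow the conventions of \cite{Ber}, drawing the root as a dangling half-edge in a corner. An oriented edge consists of two half-edges, its \emph{tail} and its \emph{head}, and the root always counts as a head.

\begin{df}
A simple directed cycle is \emph{positive} if the root lies in the region on its right. An orientation of a rooted map is a \emph{tree-orientation} if it has no positive cycle and every vertex can be reached from the root vertex by a directed path.
\end{df}

The \emph{explosion} of a tree-oriented map replaces each vertex by one new vertex for each of its heads. Every tail stays attached to the first head met when turning counterclockwise from it. The new vertices are partitioned into blocks according to the vertex they came from. Recall that a partition of $\{1,\dots,N\}$, or of $\Z/N\Z$, is \emph{non-crossing} if the convex hulls of its blocks are disjoint when the points are placed in order on a circle.

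\begin{teo}[Bernardi {\cite[Section 3]{Ber}}]\label{bernardi}
The tree-orientations of a rooted planar map are in bijection with its spanning trees. Explosion is a bijection between tree-oriented maps with $N-1$ edges and pairs $(\tau,\pi)$. Here $\tau$ is a rooted plane tree with $N$ vertices, numbered $1,\dots,N$ in order of first appearance around the tree, and $\pi$ is a non-crossing partition of $\{1,\dots,N\}$.
\end{teo}

By construction, the graph of the map is the quotient $\tau/\pi$ obtained by merging each block into one vertex. The size of a block is the number of heads at that vertex. We write $d_\tau$ for the distance in $\tau$, and $d_\pi(i,j)$ for the distance in $\tau/\pi$ between the blocks of $i$ and $j$.

If $\tau$ and $\pi'$ are uniform and independent, Theorem \ref{bernardi} says that $\tau/\pi'$ is the graph of the tree-weighted map with $N-1$ edges, which we denote by $\T_N$. The next proposition places tight maps in the same picture. Its proof adapts classical arguments on orientations with prescribed degrees \cite{Hak,Fel}.

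\begin{prop}\label{orientation}
A rooted planar map is $k$-tight if and only if it has a tree-orientation with exactly $k$ heads at every vertex. This tree-orientation is then unique.
\end{prop}

\begin{proof}
Suppose that such an orientation exists. There are $kn$ heads, root included, so there are $kn-1$ edges. Let $X$ be a non-empty set of vertices. Among its $k|X|$ heads, at least one is the root or belongs to an edge entering $X$ from outside. Hence $e(X)\leq k|X|-1$.

Conversely, take a $k$-tight map. Give each vertex $k$ slots, and let the root occupy one slot of the root vertex. If a non-empty set $F$ of edges has $X$ as its set of endpoints, then $|F|\leq k|X|-1$, which is at most the number of free slots in $X$. By Hall's theorem, the edges can be assigned to distinct free slots at their endpoints. Since there are $kn-1$ edges, all slots are filled. Orienting each edge towards its slot gives $k$ heads at every vertex.

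In \emph{any} orientation with $k$ heads at every vertex, all vertices can be reached from the root vertex. Otherwise the set $X$ of unreachable vertices would contain neither the root nor the head of an entering edge, and we would have $e(X)=k|X|$.

It remains to remove the positive cycles. For each face $f$, fix a dual path from the root face to $f$. Let $\phi(f)$ be the number of times this path crosses an edge from right to left, minus the number of times it crosses one from left to right. Reversing a positive cycle preserves the number of heads at each vertex. It decreases $\phi(f)$ by $2$ for the faces on the left of the cycle and leaves the other values unchanged. So $\sum_f\phi(f)$ strictly decreases, and after finitely many reversals we reach a tree-orientation.

Finally, suppose that two distinct orientations have the same number of heads at each vertex. The edges on which they disagree, oriented as in the first, have equal indegree and outdegree at every vertex. They therefore contain a simple directed cycle, possibly a loop. This cycle is positive in one of the two orientations, so they are not both tree-orientations.
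\end{proof}

\begin{cor}\label{product}
Rooted $k$-tight maps with $n$ vertices are in bijection with the pairs $(\tau,\pi)$ of Theorem \ref{bernardi} in which all blocks of $\pi$ have size $k$. In particular, the graph of $\M_n$ is distributed as $\tau/\pi$, where $\tau$ is a uniform plane tree with $N$ vertices and $\pi$ is an independent uniform non-crossing partition with blocks of size $k$.
\end{cor}

\section{Non-crossing partitions and bridges}\label{bridges}

We now code the partitions by walks. We work on the cycle rather than on an interval, because the coding walks are then bridges rather than excursions.

For an integer $b\geq1$, a \emph{$b$-walk} is a function $S:\Z\to\Z$ with $S_0=0$ and $S_p-S_{p-1}\in\{b,-1\}$ for all $p$. We call $p$ an \emph{up-step} or a \emph{down-step} accordingly. Our walks will be either periodic, in which case we call them \emph{bridges}, or unbounded below in both time directions. In both cases we may define
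\[\lambda(p)=\max\{j\leq p:\ S_{j-1}\leq S_p\}.\]
The time $\lambda(p)$ is always an up-step. The \emph{fibre} $\lambda^{-1}(j)$ of an up-step $j$ consists of $j$ and of the first times after $j$ at which $S$ takes the values $S_j-1,\dots,S_j-b$. If $S$ has period $m$, the fibres reduce modulo $m$ to a partition $\Pi(S)$ of $\Z/m\Z$ with blocks of size $b+1$.

\begin{lem}\label{uniform}
Let $m=(b+1)n$. Then $\Pi$ maps the $b$-bridges of period $m$ onto the non-crossing partitions of $\Z/m\Z$ with blocks of size $b+1$, and each such partition has exactly $bn+1$ preimages.
\end{lem}

\begin{proof}
On the bridges that are minimal at time $0$, the map $\Pi$ is the classical bijection between {\L}ukasiewicz paths and non-crossing partitions. Its inverse puts the up-steps at the smallest elements of the blocks. For $0\le p\le m$, the value $S_p$ then counts the elements larger than $p$ in the blocks that meet $\{1,\dots,p\}$.

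Fix a partition with the stated properties. By rotation, for each $u\in\Z/m\Z$ it has exactly one preimage $S^u$ that is minimal at $u$, and every preimage is of this form. We have $S^u=S^{u'}$ if and only if $S^u$ is also minimal at $u'$, that is, if and only if the arc $(u,u']$ is a union of blocks. The classes of this equivalence relation are the blocks of the Kreweras complement \cite{Kre}, and there are $m+1-n=bn+1$ of them.
\end{proof}

There are $\binom{m}{n}$ such bridges. Corollary \ref{product} and Stirling's formula now give the enumeration, in which $\Cat(j)=\frac1{j+1}\binom{2j}{j}$.

\begin{cor}\label{count}
The number of rooted $k$-tight planar maps with $n$ vertices is
\[\frac{\Cat(kn-1)}{(k-1)n+1}\binom{kn}{n}\ \sim\ \frac{1}{4\sqrt2\,\pi\,k\,(k-1)^{3/2}}\left(\frac{4^kk^k}{(k-1)^{k-1}}\right)^{n}n^{-3}.\]
\end{cor}

For $k=2$ these numbers are $1,10,210,6006,\dots$

We also need to code unrestricted non-crossing partitions of $N$ points. These are classically in bijection with non-crossing perfect matchings of $2N$ points. The block $\{i_1<\dots<i_r\}$ corresponds to the pairs $\{2i_1,2i_2-1\},\dots,\{2i_r,2i_1-1\}$, and the partition is recovered by merging the points $2i-1$ and $2i$ for each $i$. The following definition covers both models.

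\begin{df}\label{code}
A \emph{code} is a $b$-walk $S$ together with an integer $q$, of one of two types:
\[(b,q)=(k-1,1)\quad\text{(\emph{tight type})},\qquad (b,q)=(1,2)\quad\text{(\emph{free type})}.\]
Time $p$ is attached to the vertex $v(p)=\lceil p/q\rceil$. The \emph{partition} of the code is the finest one in which $v(p)$ and $v(p')$ share a block whenever $p$ and $p'$ share a fibre. It is regarded as a partition of $\Z/N\Z$ if $S$ is a bridge of period $qN$, and as a partition of $\Z$ if $S$ is unbounded below. The \emph{profile} of the code is
\[W_i=S_{qi}/\sqrt{bq},\qquad i\in\Z.\]
\end{df}

By Lemma \ref{uniform}, a uniform bridge of tight type gives the partition of $\M_n$, and a uniform bridge of free type gives that of $\T_N$.

\section{Rough comparison of distances}\label{comparison}

This section is deterministic. We fix a tree $\tau$ whose vertices are indexed by $\Z/N\Z$ or by $\Z$. In the first case, integers stand for their residues whenever they denote vertices. We also fix a code with walk $S$, profile $W$ and partition $\pi$. We shall see that the profile determines the blocks up to small errors in the metric $d_\pi$.

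Two integers $i\leq j$ are \emph{$h$-facing} for $W$ if
\[\max(W_i,W_j)\leq\min_{i\leq s\leq j}W_s+h.\]
For two times $s$ and $t$, write $s\simeq t$ if $S_s=S_t$ and $S$ takes no smaller value between them. This is an equivalence relation on $\Z$.

\begin{lem}\label{facing}
Two vertices in the same block of $\pi$ are represented, in some order, by integers $i\leq j$ that are $k$-facing for $W$. In the periodic case we may take $j-i<N$. For a code of free type, we may also require that $2i-1\simeq2j-1$.
\end{lem}

\begin{proof}
For the tight type, choose $i\leq j$ in one fibre, with up-step $a$. Then $S\geq S_{a-1}$ on $[i,j]$, while $S_i$ and $S_j$ are at most $S_{a-1}+b$. In the periodic case a fibre lies in $[a,a+N-1]$.

For the free type, let $\{p<p'\}$ be a fibre. Then $p-1\simeq p'$ and $p\simeq p'-1$, and $p'-p$ is odd. Whatever the parity of $p$, it follows that $2v(p)-1\simeq2v(p')-1$. By transitivity, two vertices of one block have representatives $i\leq j$ with $2i-1\simeq2j-1$. If $S$ is periodic and $j-i\geq N$, then $S_{2i-1}$ is the global minimum of $S$, and we may replace $j$ by its representative in $[i,i+N)$. Finally, $S_{2i}$ and $S_{2j}$ are at most $S_{2i-1}+1$, while $S\geq S_{2i-1}-1$ on $[2i,2j]$.
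\end{proof}

The converse involves two quantities, both of which will be logarithmic in the random setting. For $i\leq j$, let
\begin{itemize}
\item $L(i,j)$ be the maximum of $d_\tau(s,s+1)$ over $i\leq s<j$, and $0$ if $i=j$;
\item $R(i,j)$ be the largest number of pairwise $\simeq$-equivalent times in $[qi,qj]$.
\end{itemize}

\begin{prop}\label{ladder}
If $i\leq j$ are $h$-facing for $W$, then
\[d_\pi(i,j)\leq2\,(kh+2)\,L(i,j)\,R(i,j).\]
\end{prop}

\begin{proof}
Let $u$ be a time at which $S$ attains its minimum over $[qi,qj]$. This minimum is at least $\min_{i\leq s\leq j}S_{qs}-1$, and $\sqrt{bq}\leq k$. Hence $S_{qi}$ and $S_{qj}$ are at most $S_u+kh+1$.

Set $s_0=qi$ and, as long as $s_a<u$,
\[s_{a+1}=\min\{t>s_a:\ S_t\leq S_{s_a}\}.\]
Since $S_u\leq S_{s_a}$, we have $s_{a+1}\leq u$, so the sequence ends at $u$. The times $s_a+1$ and $s_{a+1}$ lie in one fibre. Indeed, they are equal if $s_a+1$ is a down-step, and $\lambda(s_{a+1})=s_a+1$ otherwise. Consequently
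\[d_\pi\big(v(s_a),v(s_{a+1})\big)\leq d_\tau\big(v(s_a),v(s_a+1)\big)\leq L(i,j).\]
The values $S_{s_a}$ are non-increasing integers in $[S_u,S_u+kh+1]$, and the $s_a$ with a given value are $\simeq$-equivalent. So the sequence has at most $(kh+2)R(i,j)$ terms, and
\[d_\pi(i,v(u))\leq(kh+2)\,L(i,j)\,R(i,j).\]

Next set $t_0=qj$ and, as long as $t_a>u$,
\[t_{a+1}=\max\{s<t_a:\ S_s\leq S_{t_a}\}=\lambda(t_a)-1.\]
This sequence also ends at $u$, and $t_a$ shares a fibre with $t_{a+1}+1$. The same count gives the same bound for $d_\pi(v(u),j)$.
\end{proof}

Now take a second code over the same tree, with profile $W'$ and partition $\pi'$, and put
\[\Delta(i,j)=\max_{i\leq s\leq j}|W_s-W'_s|.\]
If $i\leq j$ are $k$-facing for $W'$, then they are $(k+2\Delta(i,j))$-facing for $W$. Since $k\geq2$, we obtain the following bound, in which $R$ refers to the first code.

\begin{cor}\label{transfer}
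If $i\leq j$ represent two vertices in one block of $\pi'$, as in Lemma \ref{facing}, then
\[d_\pi(i,j)\leq4k^2\,\big(1+\Delta(i,j)\big)\,L(i,j)\,R(i,j).\]
\end{cor}

To use this bound we shall lift paths to the tree. Call \emph{$\pi'$-move} the passage from a vertex of $\tau$ either to a neighbour in $\tau$ or to another vertex of its $\pi'$-block. If $d_{\pi'}(i,j)\leq r$, then $i$ and $j$ are joined by a chain of at most $2r+1$ such moves, all of whose vertices are within $d_{\pi'}$-distance $r$ of $i$.

\section{Coupling with the tree-weighted map}\label{coupling}

We first describe the law of the tree. For a plane tree with $N$ vertices, put $g_i=d_\tau(i,i+1)-1$ for $1\leq i<N$, and $g_N=d_\tau(N,1)$. The heights of the vertices satisfy $H_{i+1}=H_i+1-g_i$ for $i<N$. This is a bijection between plane trees and sequences of $N$ non-negative integers with sum $N-1$ for which all partial sums of the $1-g_i$ are positive.

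Now let $\tau$ be uniform, and let $I$ be an independent uniform element of $\Z/N\Z$. By the cycle lemma, $(g_{I+i})_{1\leq i\leq N}$ is distributed as $N$ independent geometric variables, with $\mP(g=j)=2^{-j-1}$, conditioned to have sum $N-1$.

Similarly, a \emph{random $b$-walk} has independent steps, each equal to $b$ with probability $1/(b+1)$. Over any one period, a uniform bridge is a random $b$-walk conditioned to have total increment $0$. Both conditioning events have probability at least $cN^{-1/2}$.

\begin{lem}\label{returns}
For a random $b$-walk and a fixed time $s$, the probability that at least $r$ times $t\geq s$ satisfy $t\simeq s$ is at most $2^{-(r-1)}$.
\end{lem}

\begin{proof}
The successive times $t\geq s$ with $t\simeq s$ are stopping times. For another one to occur, the step following $t$ must be an up-step, which has probability at most $1/2$.
\end{proof}

The last ingredient is the Koml\'os--Major--Tusn\'ady theorem for bridges. The statement below is \cite[Theorem 1.2 and Remark 1.3]{DW} for Bernoulli steps, after an affine change of variables. This case goes back to \cite{CD}.

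\begin{teo}[Corwin, Dimitrov; Dimitrov, Wu]\label{kmt}
For each $b\geq1$ there are $C,c>0$ with the following property. For every multiple $m$ of $b+1$, a uniform $b$-bridge $S$ of period $m$ can be coupled with a standard Brownian bridge $\beta$ on $[0,1]$ so that, for all $x\geq0$,
\[\mP\Big(\max_{0\leq p\leq m}\big|S_p-\sqrt{bm}\,\beta_{p/m}\big|\geq C\log m+x\Big)\leq Ce^{-cx}.\]
\end{teo}

We can now compare the two maps, at all pairs of vertices at once.

\begin{teo}\label{finite coupling}
The graphs of $\M_n$ and $\T_N$ can be realised as $\tau/\pi$ and $\tau/\pi'$, with the same tree $\tau$, so that the following holds. For every $A>0$ there is $C>0$ such that, for $n\geq2$, with probability at least $1-Cn^{-A}$ all $i,j\in\Z/N\Z$ satisfy
\[d_\pi(i,j)\leq C(\log n)^3\big(d_{\pi'}(i,j)+1\big),\qquad d_{\pi'}(i,j)\leq C(\log n)^3\big(d_{\pi}(i,j)+1\big).\]
\end{teo}

\begin{proof}
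Sample a Brownian bridge $\beta$. Conditionally on $\beta$, sample independently a uniform bridge $S$ of tight type and period $N$, and a uniform bridge $S'$ of free type and period $2N$, each coupled with $\beta$ as in Theorem \ref{kmt}. Let $\pi,\pi'$ be their partitions, and let $\tau$ be a uniform plane tree independent of everything else. By Sections \ref{bijection} and \ref{bridges}, the two quotients have the required laws.

For $0\le i\le N$, both profiles $W_i$ and $W'_i$ approximate $\sqrt N\beta_{i/N}$, and both profiles are $N$-periodic. Hence, if $C_1$ is large enough,
\[\mP\Big(\max_{i\in\Z}|W_i-W'_i|>C_1\log n\Big)=O(n^{-A}).\]
By the description of the tree and a union bound,
\[\mP\Big(\max_{s\in\Z/N\Z}d_\tau(s,s+1)>r\Big)=O(N^{3/2}2^{-r}).\]
For either code, suppose that $R(i,j)\geq r$ for some $i\leq j<i+N$. Then some time $s$ is $\simeq$-equivalent to at least $r$ times in $[s,s+qN)$. There are at most $2N$ choices of $s$ modulo the period. By Lemma \ref{returns}, and after dividing by the probability of the conditioning, this event also has probability $O(N^{3/2}2^{-r})$.

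Thus, outside an event of probability $O(n^{-A})$, the quantities $\Delta(i,j)$, $L(i,j)$ and $R(i,j)$ are $O(\log n)$, for both codes and uniformly in $i\leq j<i+N$. By Corollary \ref{transfer}, every $\pi'$-move then joins two vertices at $d_\pi$-distance $O((\log n)^3)$. Summing along a chain of at most $2d_{\pi'}(i,j)+1$ moves gives the first inequality. The second follows by exchanging the codes.
\end{proof}

\section{The infinite tight map}\label{infinite}

To study volume growth we remove the conditionings. Let $(g_i)_{i\in\Z}$ be independent geometric variables as above, and define $H_0=0$ and $H_{i+1}=H_i+1-g_i$. The walk $H$ is centred, so it oscillates in both time directions. Let $\tau_\infty$ be the tree on $\Z$ in which the parent of $i$ is the last $j<i$ with $H_j<H_i$. The children of $i$ all come before the first $j>i$ with $H_j\leq H_i$, so the tree is locally finite. As in the finite case, $d_{\tau_\infty}(i,i+1)=g_i+1$.

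Independently of the tree, take two-sided random walks $S$ of tight type and $S'$ of free type, with partitions $\pi$ and $\pi'$ of $\Z$. All blocks are almost surely finite, by Lemma \ref{facing} and the oscillation of the walks. We set
\[\M_\infty=\tau_\infty/\pi,\qquad \T_\infty=\tau_\infty/\pi',\]
each rooted at the block of $0$. The laws of $(\tau_\infty,\pi)$ and of $(\tau_\infty,\pi')$ are invariant under translations of $\Z$.

\begin{lem}\label{local}
Let $I$ be a uniform vertex of the finite tree $\tau$. Rooted at the block of $I$, the graphs of $\M_n$ and $\T_N$ converge locally in distribution to $\M_\infty$ and $\T_\infty$.
\end{lem}

\begin{proof}
The law of the steps of a uniform bridge is invariant under rotation. Hence the sequence $(g_{I+i})_i$ and the steps of $(S_{qI+p})_p$ are independent. Each is an i.i.d.\ sequence conditioned on its sum over one period. By the local limit theorem, their restrictions to a fixed window converge in total variation to those of the unconditioned sequences.

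A ball of fixed radius in the infinite graph is almost surely determined by a finite window of these sequences. The same rules determine the ball in the finite graph, provided the window does not contain the root of $\tau$, and this holds with probability tending to $1$.
\end{proof}

Let $B_r$ and $B'_r$ be the sets of integers within distance $r$ of $0$ for $d_\pi$ and $d_{\pi'}$ respectively. Let $V'_r$ be the number of $\pi'$-blocks in $B'_r$. Our comparison only works in windows of polynomial size, so we must check that balls do not leave such windows.

Say that $i$ is \emph{$\ell$-long} for a partition if a single move leads from $i$ to some $j$ with $|j-i|>\ell$. If $0$ is $\ell$-long, then either $H$ stays non-negative, or by Lemma \ref{facing} the profile stays at least $-k$, during $\ell$ steps in one of the two time directions. These are centred walks of finite variance, so for either partition
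\begin{equation}\label{long}
\mP(0\text{ is $\ell$-long})=O(\ell^{-1/2}).
\end{equation}

\begin{lem}\label{window}
Suppose that $V'_r=r^{d+o(1)}$ almost surely. Then almost surely $B'_r\subset[-r^{15},r^{15}]$ for all large $r$.
\end{lem}

\begin{proof}
In this proof all notions refer to $\pi'$. Let $\mathcal L$ be the set of smallest elements of blocks. Let $V'_r(j)$ be the number of elements of $\mathcal L$ within distance $r$ of $j$, so that $V'_r(0)=V'_r$. Consider the event $E_r$ that $0\in\mathcal L$, that $V'_{2r}\leq r^4$, and that $B'_r$ contains an $r^{12}$-long point. By translation invariance and \eqref{long},
\begin{align*}
\mP(E_r)&\leq\sum_{j\in\Z}\mP\big(0\in\mathcal L,\ d_{\pi'}(0,j)\leq r,\ j\text{ is $r^{12}$-long},\ V'_r(j)\leq r^4\big)\\
&=\sum_{j\in\Z}\mP\big(-j\in\mathcal L\cap B'_r,\ 0\text{ is $r^{12}$-long},\ V'_r\leq r^4\big)\\
&\leq r^4\,\mP(0\text{ is $r^{12}$-long})=O(r^{-2}).
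\end{align*}
So almost surely only finitely many $E_r$ occur. Since $d<4$, we also have $V'_{2r}\leq r^4$ for large $r$. On the event $0\in\mathcal L$, therefore, $B'_r$ eventually contains no $r^{12}$-long point. Each of its points is reached from $0$ by at most $2r+1$ moves inside $B'_r$, whence $B'_r\subset[-r^{14},r^{14}]$ for large $r$.

By translation invariance, the corresponding statement holds almost surely around every point of $\mathcal L$. We conclude by applying it to the smallest element of the block of $0$.
\end{proof}

\begin{prop}\label{growth}
If $V'_r=r^{d+o(1)}$ almost surely, then $|B_r|=r^{d+o(1)}$ almost surely.
\end{prop}

\begin{proof}
The increments of $W$ and $W'$ are centred, with variance $1$ and bounded support. By the Koml\'os--Major--Tusn\'ady theorem \cite{KMT}, applied in both time directions, we can couple $S$ and $S'$ with one Brownian motion so that $\Delta(-U,U)=O(\log U)$ almost surely as $U\to\infty$. The tree remains independent of the walks. By Lemma \ref{returns} and the Borel--Cantelli lemma, $L(-U,U)$ and $R(-U,U)$ are also $O(\log U)$ almost surely, for both codes. Hence almost surely, for all large $U$:
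\begin{itemize}
\item[(a)] if two points of $[-U,U]$ are joined by a move for one partition, their distance for the other is at most $(\log U)^4$, by Corollary \ref{transfer};
\item[(b)] each block of $\pi'$ has at most $(\log U)^2$ points in $[-U,U]$, by the last assertion of Lemma \ref{facing};
\item[(c)] every $\pi$-move from $[-U,U]$ lands in $[-U^4,U^4]$, since by \eqref{long} only finitely many $i$ are $|i|^3$-long.
\end{itemize}

Let $r$ be large and put $K=(\log r)^5$. By Lemma \ref{window}, a chain of $\pi'$-moves inside $B'_r$ stays in $[-r^{15},r^{15}]$. So (a) gives
\begin{equation}\label{first}
B'_r\subset B_{(2r+1)K}.
\end{equation}
Conversely, let $0=i_0,i_1,\dots,i_m$ be a chain of $\pi$-moves with $m\leq2r+1$. We show by induction that $d_{\pi'}(0,i_a)\leq aK$. If this holds for some $a<m$, then $i_a\in B'_{r^2}$, so $|i_a|\leq r^{30}$ by Lemma \ref{window}. By (c) we get $|i_{a+1}|\leq r^{120}$, and then (a) gives $d_{\pi'}(i_a,i_{a+1})\leq K$. Thus
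\begin{equation}\label{second}
B_r\subset B'_{(2r+1)K}.
\end{equation}
Finally, (b) and Lemma \ref{window} give $V'_r\leq|B'_r|\leq KV'_r$, so that $|B'_r|=r^{d+o(1)}$. The proposition follows from \eqref{first} and \eqref{second}.
\end{proof}

\section{Final proofs}\label{conclusion}

It remains to bring in what is known about tree-weighted maps. We use the following two results.

\begin{teo}[Gwynne, Pfeffer {\cite[Theorem 1.9]{GP}}]\label{gp}
For every $\zeta\in(0,1)$, the diameter of the tree-weighted map with $m$ edges lies between $m^{1/d-\zeta}$ and $m^{1/d+\zeta}$, except on an event whose probability decays faster than any power of $m$.
\end{teo}

\begin{teo}[Ding, Gwynne {\cite[Theorem 1.6]{DG}}]\label{dg}
Consider the local limit of tree-weighted maps rooted at an endpoint of a uniform oriented edge. Almost surely, its ball of radius $r$ about the root has $r^{d+o(1)}$ vertices.
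\end{teo}

Theorem \ref{dg} picks the root vertex proportionally to its degree, whereas Lemma \ref{local} picks it proportionally to the size of its block. The two choices are easily compared. The block of a vertex $x$ of $\T_N$ has one element for each head at $x$, so its size is at most $\deg(x)+1\leq2\deg(x)$. Hence
\begin{equation}\label{domination}
\frac{|\text{block of }x|}{N}\leq4\cdot\frac{\deg(x)}{2(N-1)}.
\end{equation}

We are ready to prove the result announced in the introduction.

\begin{mainteo}
For $k\geq2$ and all $\epsilon,A>0$, the diameter of $\M_n$ lies between $n^{1/d-\epsilon}$ and $n^{1/d+\epsilon}$ with probability $1-O(n^{-A})$. Seen from a uniform vertex, the graph of $\M_n$ converges locally in distribution to $\M_\infty$, whose ball of radius $r$ almost surely has $r^{d+o(1)}$ vertices.
\end{mainteo}

\begin{proof}
In the coupling of Theorem \ref{finite coupling}, with probability $1-O(n^{-A})$,
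\[\frac{\diam(\T_N)}{C(\log n)^3}-1\ \leq\ \diam(\M_n)\ \leq\ C(\log n)^3\big(\diam(\T_N)+1\big).\]
We may assume that $\epsilon<1/d$. The first assertion then follows from Theorem \ref{gp} with $m=kn-1$ and $\zeta=\epsilon/2$.

All blocks of $\pi$ have size $k$, so the block of a uniform vertex of $\tau$ is a uniform vertex of $\M_n$. The local convergence is therefore given by Lemma \ref{local}. Passing to the limit in \eqref{domination}, we see that the law of the rooted graph $\T_\infty$ is at most $4$ times the law of the rooted graph in Theorem \ref{dg}. Hence $V'_r=r^{d+o(1)}$ almost surely, and Proposition \ref{growth} applies. Since the ball of radius $r$ in $\M_\infty$ has exactly $|B_r|/k$ vertices, the proof is complete.
\end{proof}

We end with a consequence for typical distances. It is the only place where we rely on the preprint \cite[Theorem 1.1]{OAI}. That theorem states that the tree-weighted map, with its normalised degree measure and a deterministic rescaling of distances, converges in the Gromov--Hausdorff--Prokhorov sense to the unit-area $\sqrt2$-LQG sphere.

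\begin{cor}\label{typical}
Let $D_n$ be the distance between two independent uniform vertices of $\M_n$. Then $\log D_n/\log n\to1/d$ in probability.
\end{cor}

\begin{proof}
The upper bound follows from Theorem \ref{main}. For the lower bound, write $D_n=d_\pi(I,J)$, with $I$ and $J$ independent and uniform in $\Z/N\Z$, and fix $\epsilon>0$. The area measure of the LQG sphere has no atoms. So two independent vertices of $\T_N$ drawn from the degree measure are within distance $n^{-\epsilon}\diam(\T_N)$ of each other with probability $o(1)$. By \eqref{domination}, the same is true of the blocks of $I$ and $J$ in $\T_N$. Theorems \ref{gp} and \ref{finite coupling} then give $D_n\geq n^{1/d-3\epsilon}$ with probability tending to $1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} {\sc Addario-Berry, L., and Albenque, M.} The scaling limit of random simple triangulations and random simple quadrangulations. {\em Ann. Probab. 45} (2017).

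\bibitem{AFL} {\sc Albenque, M., Fusy, \'E., and Leh\'ericy, T.} Random cubic planar graphs converge to the Brownian sphere. {\em Electron. J. Probab. 28} (2023).

\bibitem{Ald} {\sc Aldous, D.} The continuum random tree. III. {\em Ann. Probab. 21} (1993).

\bibitem{Ber} {\sc Bernardi, O.} Bijective counting of tree-rooted maps and shuffles of parenthesis systems. {\em Electron. J. Combin. 14} (2007). arXiv:math/0601684.

\bibitem{BJM} {\sc Bettinelli, J., Jacob, E., and Miermont, G.} The scaling limit of uniform random plane maps, via the Ambj{\o}rn--Budd bijection. {\em Electron. J. Probab. 19} (2014).

\bibitem{Car} {\sc Caraceni, A.} The scaling limit of random outerplanar maps. {\em Ann. Inst. Henri Poincar\'e Probab. Stat. 52} (2016).

\bibitem{CD} {\sc Corwin, I., and Dimitrov, E.} Transversal fluctuations of the ASEP, stochastic six vertex model, and Hall--Littlewood Gibbsian line ensembles. {\em Comm. Math. Phys. 363} (2018).

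\bibitem{CHK} {\sc Curien, N., Haas, B., and Kortchemski, I.} The CRT is the scaling limit of random dissections. {\em Random Struct. Algorithms 47} (2015).

\bibitem{DW} {\sc Dimitrov, E., and Wu, X.} KMT coupling for random walk bridges. {\em Probab. Theory Relat. Fields 179} (2021). arXiv:1905.13691.

\bibitem{DG} {\sc Ding, J., and Gwynne, E.} The fractal dimension of Liouville quantum gravity: universality, monotonicity, and bounds. {\em Comm. Math. Phys. 374} (2020). arXiv:1807.01072.

\bibitem{Fel} {\sc Felsner, S.} Lattice structures from planar graphs. {\em Electron. J. Combin. 11} (2004).

\bibitem{GHS} {\sc Gwynne, E., Holden, N., and Sun, X.} A mating-of-trees approach for graph distances in random planar maps. {\em Probab. Theory Relat. Fields 177} (2020).

\bibitem{GPb} {\sc Gwynne, E., and Pfeffer, J.} Bounds for distances and geodesic dimension in Liouville first passage percolation. {\em Electron. Commun. Probab. 24} (2019).

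\bibitem{GP} {\sc Gwynne, E., and Pfeffer, J.} External diffusion-limited aggregation on a spanning-tree-weighted random planar map. {\em Ann. Probab. 49} (2021). arXiv:1901.06860.

\bibitem{Hak} {\sc Hakimi, S.~L.} On the degrees of the vertices of a directed graph. {\em J. Franklin Inst. 279} (1965).

\bibitem{KMT} {\sc Koml\'os, J., Major, P., and Tusn\'ady, G.} An approximation of partial sums of independent RV's, and the sample DF. II. {\em Z. Wahrsch. Verw. Gebiete 34} (1976).

\bibitem{Kre} {\sc Kreweras, G.} Sur les partitions non crois\'ees d'un cycle. {\em Discrete Math. 1} (1972).

\bibitem{LG} {\sc Le~Gall, J.-F.} Uniqueness and universality of the Brownian map. {\em Ann. Probab. 41} (2013).

\bibitem{LGM} {\sc Le~Gall, J.-F., and Miermont, G.} Scaling limits of random planar maps with large faces. {\em Ann. Probab. 39} (2011).

\bibitem{LS} {\sc Lee, A., and Streinu, I.} Pebble game algorithms and sparse graphs. {\em Discrete Math. 308} (2008).

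\bibitem{Mie} {\sc Miermont, G.} The Brownian map is the scaling limit of uniform random plane quadrangulations. {\em Acta Math. 210} (2013).

\bibitem{NOP} {\sc Nixon, A., Owen, J.~C., and Power, S.~C.} A characterization of generically rigid frameworks on surfaces of revolution. {\em SIAM J. Discrete Math. 28} (2014).

\bibitem{OAI} {\sc OpenAI.} Metric-measure limits of subcritical FK and spanning-tree planar maps. Preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{PSW} {\sc Panagiotou, K., Stufler, B., and Weller, K.} Scaling limits of random graphs from subcritical classes. {\em Ann. Probab. 44} (2016).

\end{thebibliography}

\end{document}
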